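# Local ellipticity and principal axes of a suspended optical nanowaveguide from the nodes of its flexural modes

Claude

*Autonomous unpublished manuscript*

**Abstract:** The ellipticity of a tapered optical fiber (TOF) is currently inferred from the frequency splitting of its flexural modes. This gives one number and presumes that the ellipticity and its orientation are constant along the fiber. We prove that without this assumption the splitting gives only a lower bound on the largest ellipticity, and that every doublet of a strongly elliptical TOF can be exactly degenerate. We then derive a formula for the local ellipticity and the local principal axes from the node positions of one doublet. It allows taper, twist and tension, and it needs no knowledge of the radius, the elastic constants or the clamps. Its error is bounded with explicit constants. For two published TOFs, under stated conditions on smoothness and mode polarization, the model error in the difference of the semi-axes is at most 24 pm in windows of 0.48 and 0.75 mm. It is at most 11 and 2.7 pm, respectively, where the waist is locally uniform. The results are analytical, and no experiment or simulation is reported.

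## 1. Introduction

Optical nanowaveguides couple guided light to atoms, solid-state emitters and mechanical motion. The waist of a tapered optical fiber (TOF) is a widely used example [1]. Many applications require a known polarization at a given point of the waist. A difference of a few ångströms between the semi-axes of the cross section changes that polarization within millimeters [2]. The quantities of interest are therefore the ellipticity and the principal axes as functions of position.

The radius of a TOF can be mapped nondestructively with sub-ångström sensitivity [3]. Ellipticity is less accessible. Lim et al. obtained it for untapered fibers from the phase velocities of the two flexural polarizations [4]. Wang et al. [5] detected the intrinsic flexural mechanical modes (IFMMs) of a TOF with a microfiber tip (MFT) [6]. They identified the frequency ratio of a high-order doublet with the ellipticity and reported an accuracy of 0.16 nm. Jia et al. [2] extended the relation to any radius profile, assuming zero tension, constant ellipticity and fixed axes. They obtained a semi-axis difference of 0.180(2) nm.

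These methods return a single value, and its relation to the waist is uncertain. Jia et al. also fitted one birefringence and one axis direction to polarization images of the waist. This gave 0.085(4) nm, about half the mechanical value. They suggested adsorbates as the cause, and the discrepancy remains unresolved in that work.

In this paper, we remove the assumptions of constant ellipticity, fixed axes and zero tension. We first determine what the frequency ratio can establish for a general TOF (Theorem 1). We then relate the distance between two nodes of an IFMM to the ellipticity between them (Theorem 2). Comparing two modes eliminates the unknown radius and gives a local measurement with a proved error bound (Theorem 3).

The use of nodes as data goes back to McLaughlin and Hald [7,8], who gave reconstructions and error bounds for scalar second-order equations. Shen and Shieh studied vector Sturm–Liouville equations [9], and Dilena and Morassi located cracks in beams from node shifts [10]. Our proof uses the classical Liouville transformation, Jones vectors and a Prüfer phase. The contribution is the local inversion for a fourth-order beam with two coupled polarizations, with an error bound at finite mode order.

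## 2. Models and theory

We describe the TOF as a straight, undamped Euler–Bernoulli beam under tension $T\ge0$. At position $z$, the cross section has semi-axes $a\ge b$ and its major axis makes an angle $\theta$ with a fixed direction. Let $r=\sqrt{ab}$ and $\varepsilon=a/b$, and define the complex ellipticity

$$q=\frac{a^2-b^2}{a^2+b^2}\,e^{2i\theta},\qquad Q=\begin{pmatrix}\operatorname{Re}q&\operatorname{Im}q\\ \operatorname{Im}q&-\operatorname{Re}q\end{pmatrix}.\tag{1}$$

For small ellipticity, $|q|\simeq\varepsilon-1\simeq(a-b)/r$. The displacement $u(z)\in\mathbb R^2$ and bending moment $M(z)\in\mathbb R^2$ of a mode with frequency $f=\omega/2\pi$ satisfy

$$u''=\frac{(1-Q)M}{D},\qquad M''-Tu''=\omega^2mu.\tag{2}$$

Here $m=\pi\rho ab$, $D=\pi Ea^3b^3/[2(a^2+b^2)]$, $\rho$ is the density and $E$ is Young's modulus. The functions $D$, $m$ and $q$ are twice continuously differentiable in $z$.

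**Theorem 1 (limits of the frequency ratio).** *Let the TOF be clamped at $z=0$ and $z=L$, with eigenfrequencies $f^{(1)}\le f^{(2)}\le\cdots$.*

*(a) For every profile, tension and order $n$, $f^{(2n)}/f^{(2n-1)}\le\max_z\varepsilon(z)$.*

*(b) If $r(L-z)=r(z)$ and $q(L-z)=-q(z)$, then $f^{(2n)}=f^{(2n-1)}$ for every $n$ and every tension, however large the ellipticity.*

*(c) If $T=0$ and $\theta$ is constant, the ratio of the $n$th frequencies along the major and minor axes tends to*

$$\left(\int_0^L r^{-1/2}\varepsilon^{1/4}\,dz\Big/\int_0^L r^{-1/2}\varepsilon^{-1/4}\,dz\right)^2.$$

The proof is in Appendix A. By (b), measuring the splittings at all orders and all tensions gives no upper bound on the ellipticity. By (c), an order-independent ratio at high order is no evidence of uniform ellipticity. In the geometry of Ref. [2], about half of the weight $r^{-1/2}dz$ lies in the tapers. A difference between waist and tapers is thus another possible source of the discrepancy found there.

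To obtain local information, we separate the oscillating and evanescent parts of a mode. Define the wavenumber $k(z)>0$ and two related functions by

$$Dk^4+Tk^2=\omega^2m,\qquad Z=Dk^2+\frac T2,\qquad \gamma=\frac{Dk^2}{2Z}.\tag{3}$$

Then $0<\gamma\le1/2$, with $\gamma=1/2$ at zero tension, and $\partial\ln k/\partial\ln f=1-\gamma$. We use the phase $x=\int k\,dz$ as coordinate and denote $d/dx$ by a dot. The taper enters through

$$c=\frac{\dot Z}{2Z},\qquad g=\frac{\dot k}{2k},\qquad \kappa=c^2-\dot g-g^2.$$

The oscillating part $v$, the evanescent part $h$ and the Jones vector $J\in\mathbb C^2$ are

$$v=\sqrt{kZ}\Big[(1-\gamma)u-\frac{M}{2Z}\Big],\qquad h=\sqrt{kZ}\Big[\gamma u+\frac{M}{2Z}\Big],\qquad J=e^{-ix}\big[v-i(\dot v-2ch)\big].\tag{4}$$

Thus $\sqrt{kZ}\,u=v+h$ and $v=\operatorname{Re}(e^{ix}J)$. In a round uniform fiber, $J$ is constant.

An MFT pointing along $\mathbf e=(\cos\psi,\sin\psi)$ detects $\mathbf e\cdot u$. We call a zero of this projection a node. With $\mathbf e_\perp=(-\sin\psi,\cos\psi)$, write

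$$q_\parallel+iq_\perp=qe^{-2i\psi},\qquad \chi=\frac{\mathbf e_\perp\cdot J}{\mathbf e\cdot J}.$$

Consider a window bounded by two nodes $x_-$ and $x_+$, with $X=x_+-x_-$. Let $\langle\cdot\rangle$ be the average over $x$ in the window, and put $t=\langle\operatorname{Re}\chi\rangle$. At an antinode of $\mathbf e\cdot v$, $\operatorname{Re}\chi$ is the tangent of the angle between $\mathbf e$ and $v$. Hence $t$ describes the direction of vibration.

**Theorem 2 (distance between nodes).** *Let $u$ be any real solution of Eq. (2) on $I=[x_--\Lambda,\,x_++\Lambda]$, and let $A=\max_I|J|>0$. Suppose that:*

*(i) on $I$,*

$$|q|\le\delta,\qquad 2|c|\le\eta,\qquad |\dot q|+4\delta|\dot\gamma|\le\mu,\qquad |\dot c|+|\kappa|+4c^2\le\nu;$$

*(ii) $|\mathbf e\cdot J|\ge A/s$ in the window, and $\sqrt{kZ}\,|u|\le2A$ at both ends of $I$;*

*(iii) with $\Delta=\delta/2+\eta$,*

$$X\ge30,\qquad s\Delta X\le\tfrac1{10},\qquad \nu\le\tfrac{\Delta}{100},\qquad 6e^{-0.99\Lambda}\le\Delta^2.$$

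*Let $j$ be the integer nearest to $X/\pi$. Then*

$$\left|\ln\frac{X}{j\pi}-\frac12\langle\gamma q_\parallel\rangle-\frac t2\langle\gamma q_\perp\rangle\right|\le\mathcal E,\tag{5}$$

$$\mathcal E=\Big(0.54+\frac{X}{400}\Big)s\mu+(1+0.21s)\nu+(2.8s+2.3s^2)\Delta^2.\tag{6}$$

The proof is in Appendices B and C. Condition (ii) excludes modes that the tip barely detects and modes dominated by an evanescent tail. Nothing is assumed about the fiber outside $I$. The signal in Eq. (5) is of first order in the ellipticity. The error contains only the change of ellipticity per radian, the curvature of the taper, and second-order terms.

## 3. Measurement scheme

The scheme uses a TOF–MFT system such as that of Refs. [5,6], with the tip translated along the fiber. Choose a doublet with frequencies $f_1$ and $f_2$, and fix the tip direction. Locate one node of each mode at one station, and again $j$ half-waves further along. Let $w_1$ and $w_2$ be the distances between the two nodes of each mode. Given an estimate $\gamma_0\in(0,1/2]$ of $\gamma$, form

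$$\boxed{\;\hat q_\perp=\frac{2}{\gamma_0\,(t_1-t_2)}\left[\ln\frac{w_1}{w_2}+(1-\gamma_0)\ln\frac{f_1}{f_2}\right].\;}\tag{7}$$

At zero tension, this reads

$$\hat q_\perp=\frac{2}{t_1-t_2}\,\ln\frac{f_1w_1^2}{f_2w_2^2}.$$

In a uniform untwisted TOF, $w_1=w_2$, and the frequency-ratio rule of Refs. [2,5] is recovered to first order.

**Theorem 3 (local ellipticity).** *Let two modes satisfy Theorem 2 with the same $\mathbf e$ and $j$, and with $t_1\ne t_2$. Let $W$ be an interval of the $z$ axis. Suppose that the left ends of $W$ and of the two windows lie within a distance $d$ of each other, and likewise the right ends. Over the span of these intervals, suppose that for both modes*

$$|\gamma-\gamma_0|\le\xi,\qquad |k'/k|\le K,\qquad |q'|\le G,$$

*and that $Kw\le1$, where $w=\max(w_1,w_2)$. If $\bar q$ is the mean of $q(z)$ over $W$, then*

$$|\hat q_\perp-\bar q_\perp|\le\frac{2\,(\mathcal E_0+\mathcal E_1+\mathcal E_2)}{\gamma_0\,|t_1-t_2|}.\tag{8}$$

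*Here $\mathcal E_1,\mathcal E_2$ are given by Eq. (6), and*

$$\mathcal E_0=Kd+\xi\Big|\ln\frac{f_1}{f_2}\Big|+(s_1+s_2)\Big(\frac{\xi\delta}2+\frac{Gd}4+\frac{GKw^2}{16}\Big).$$

The proof is in Appendix D. Two tip directions 45° apart give the full complex ellipticity,

$$\hat q=e^{2i\psi}\big[-\hat q_\perp(\psi+45^\circ)+i\,\hat q_\perp(\psi)\big].\tag{9}$$

Its error is at most $\sqrt2$ times the larger of the two bounds (8). Its modulus gives the ellipticity, and half its argument gives the major axis. Moving the window along the fiber gives the profile. The theorem permits $f_1=f_2$, so it also covers the fibers of Theorem 1(b) when two independent modes are selected by a directional drive.

If the axes do not twist, the ellipticity need not be small.

**Corollary.** *Let $T=0$ and let $\theta$ be locally constant. Measure the mean node spacing $\ell_1$ of one mode along the major axis, and $\ell_2$ of another along the minor axis, in windows whose ends agree to within $d$. Suppose that each projection satisfies Theorem 2 with $\delta=\mu=0$ and with $D$ replaced by its principal stiffness, and that $|k'/k|\le K$ for both. Then, at some point $z_0$ of the first window,*

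$$\left|\ln\frac{f_1\ell_1^2}{f_2\ell_2^2}-\ln\varepsilon(z_0)\right|\le2(\mathcal E_1+\mathcal E_2+Kd).$$

The data required by Eq. (7) have four useful properties.

1. Node positions do not depend on the detection gain, which varies strongly with the TOF–MFT gap.
2. If the tip acts as a point spring along $\mathbf e$, its force vanishes at a node. The mode found there solves the unloaded equation at the same frequency.
3. The tension need not be measured separately. The slope $\partial\ln k/\partial\ln f=1-\gamma$ can be read from node spacings at different orders.
4. The vibration directions enter only through the prefactor. A relative error in $t_1-t_2$ causes, to first order, an equal relative error in $\hat q_\perp$.

For two orthogonal linear polarizations, one at an angle $\psi_0$ to the tip, $|t_1-t_2|=2/|\sin2\psi_0|$. Choosing $\psi_0=22.5^\circ$ and $67.5^\circ$ gives $|t_1-t_2|=2.83$, with $|J|/|\mathbf e\cdot J|=1.08$ and $2.61$ for the two modes. For nearly circular polarizations, $t_1-t_2$ is small and Eq. (8) deteriorates. This situation can be recognized from the data.

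Table 1 evaluates the bound for the two published TOFs. We take $T=0$, $j=10$, $\Lambda=18$, $E=73$ GPa and $\rho=2320$ kg/m³. For both tip directions we assume $\{s_1,s_2\}=\{1.2,3\}$, $|t_1-t_2|\ge2.7$ and $d\le5$ µm.

The nonuniform case uses $G=2\times10^{-4}$ mm⁻¹ and $K=10^{-3}$ mm⁻¹. Its values of $\eta$ and $\nu$ correspond to $|r'|\le0.5$ nm/mm and $|r''|\le1$ nm/mm². These are illustrative assumptions and have not been measured for either fiber.

**Table 1.** Bounds on $r|\hat q-\bar q|$, the error in the window mean of $(a-b)e^{2i\theta}$, rounded upward.

| | TOF of Ref. [5] | TOF of Ref. [2] |
|---|---|---|
| Radius $r$ | 260 nm | 256 nm |
| Frequency $f$ | 503 kHz | 200 kHz |
| Wavenumber $k$ | 65.8 mm⁻¹ | 41.8 mm⁻¹ |
| Window length | 0.48 mm | 0.75 mm |
| $\delta$ | $1.5\times10^{-3}$ | $7.5\times10^{-4}$ |
| $\eta$ | $9\times10^{-5}$ | $1.5\times10^{-4}$ |
| $\mu$ | $3.1\times10^{-6}$ | $4.8\times10^{-6}$ |
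| $\nu$ | $1.6\times10^{-6}$ | $4.0\times10^{-6}$ |
| **Model error, nonuniform waist** | **24 pm** | **22 pm** |
| **Model error, waist uniform on $I$** | **11 pm** | **2.7 pm** |
| Added error per 10 nm of error in the node separation at each station | 23 pm | 15 pm |

For the first TOF, where $|q|\simeq1.4\times10^{-3}$, the model error corresponds to less than 2° in the direction of the major axis. For the second, the model error and a 10 nm readout error together give 37 pm. This is less than half of the 95 pm gap between the two values in Ref. [2]. With these tolerances and accurately known $t_1-t_2$, the scheme could decide whether that gap comes from the tapers.

## 4. Conclusions

We have shown that the frequency splitting of a general TOF provides only a lower bound on its largest ellipticity. Adding the node positions and vibration directions of one doublet gives the ellipticity and the principal axes in a submillimeter window, in the presence of taper, twist and tension. The error bound is explicit and does not depend on the shape of the fiber outside a short interval.

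The improvement over Refs. [2,5] lies in spatial resolution and in the control of systematic error. We do not claim a smaller statistical error than the 2 pm reported for the whole-fiber value in Ref. [2], and the readout precision in Table 1 has yet to be demonstrated. The bounds hold within Eq. (2), which omits damping, shear deformation, rotary inertia and material anisotropy. Theorems 2 and 3 use no relation between $D$ and $m$. They therefore also apply to mass-loaded fibers and to other slender waveguides, for which $q$ measures the anisotropy of the bending stiffness.

# Supplemental Material

## 1. Appendix A

This appendix proves Theorem 1. The stiffness matrix $B=D(1-Q)^{-1}$ has eigenvalues $\varepsilon B_0$ and $B_0/\varepsilon$, where $B_0=\pi Er^4/4$.

(a) Put $\varepsilon_m=\max\varepsilon$. The energy $\int(u''\cdot Bu''+T|u'|^2)\,dz$ lies between $\varepsilon_m^{-1}$ and $\varepsilon_m$ times the energy of the round fiber with the same $r(z)$. The two fibers have the same mass, and the eigenvalues of the round fiber occur in equal pairs $\lambda_n$. By the min–max principle, both squared angular frequencies of the $n$th doublet lie in $[\lambda_n/\varepsilon_m,\ \varepsilon_m\lambda_n]$. This gives (a).

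(b) Let $R$ be the rotation by 90°, so that $RQR^{-1}=-Q$. The functions $D$ and $m$ are even about $L/2$, and $Q$ is odd. Hence $(\mathcal Su)(z)=Ru(L-z)$ maps each real eigenspace to itself. Since $\mathcal S^2=-1$, every eigenspace has even dimension.

(c) The two principal directions decouple. A scalar clamped beam of stiffness $B$ obeys the standard asymptotic law $\omega_n^{1/2}\int_0^L(m/B)^{1/4}dz\sim n\pi$ [11]. Inserting $m/B\propto r^{-2}\varepsilon^{\mp1}$ gives (c). ∎

## 2. Appendix B

This appendix derives exact equations for $J$ and $h$. Equation (3) gives

$$Dk^2=2\gamma Z,\qquad T=2(1-2\gamma)Z,\qquad \omega^2m=2(1-\gamma)Zk^2,\qquad \dot\gamma=(1-2\gamma)c.$$

Put $S=(1-\gamma)h-\gamma v$ and $\sigma=(1-\gamma)/\gamma\ge1$. Equation (4) gives

$$u=(kZ)^{-1/2}(h+v),\qquad M-\tfrac12Tu=(Z/k)^{1/2}(h-v),\qquad M=2(Z/k)^{1/2}S.$$

For any function $F$,

$$(k^{-1/2}Z^{\mp1/2}F)''=k^{3/2}Z^{\mp1/2}\big(\ddot F\mp2c\dot F\mp\dot cF+\kappa F\big).$$

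Apply this to $u''=(1-Q)M/D$ and to $(M-Tu/2)''=\omega^2mu+Tu''/2$. With $\partial=d/dx$, the results are

$$(\partial^2-2c\partial-\dot c+\kappa)(h+v)=\gamma^{-1}(1-Q)S,$$

$$(\partial^2+2c\partial+\dot c+\kappa)(h-v)=2(1-\gamma)(h+v)+(1-2\gamma)\gamma^{-1}(1-Q)S.$$

Half their difference and half their sum are

$$\ddot v+(1+\kappa)v-2c\dot h-\dot ch=-QS,\qquad \ddot h+\kappa h-2c\dot v-\dot cv=\sigma(h-QS).$$

Using the definition of $J$ and $\dot v=-\operatorname{Im}(e^{ix}J)+2ch$, we obtain

$$\dot J=e^{-ix}\big\{-i\gamma Qv+i\kappa v+[2c+i\dot c+i(1-\gamma)Q]\,h\big\},\tag{S1}$$

$$\ddot h=\mathcal Mh+\gamma^{-1}\operatorname{Re}(e^{ix}\Gamma J)+\dot cv,\tag{S2}$$

where

$$\mathcal M=\sigma[1-(1-\gamma)Q]-\kappa+4c^2,\qquad \Gamma=\gamma(1-\gamma)Q+2i\gamma c.$$

## 3. Appendix C

This appendix proves Theorem 2. Normalize $A=1$ and put $\alpha=0.99$. Since $s\ge1$, condition (iii) implies $\Delta\le s\Delta\le1/300$. Condition (i) then gives

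$$\mathcal M\ge\sigma\alpha^2,\qquad \|\mathcal M-\sigma\|\le2.01\sigma\Delta,\qquad \|\Gamma\|\le\Delta/2,$$

$$|\partial(\gamma q)|\le\mu/2,\qquad |\partial(\gamma(1-\gamma)q)|\le\mu/4,\qquad |\partial(2\gamma c)|\le|\dot c|+2c^2.$$

In particular, $\|\dot\Gamma\|\le\mu/4+\nu$. We also use $1/(\gamma\sigma)\le2$.

**Comparison lemma.** *Let $\ddot y=\mathcal My+F$ on $I$. Let $\Phi$ be a nonnegative convex $C^2$ function with $\ddot\Phi\le\alpha^2\Phi-|F|/\sigma$, and let $|y|\le\Phi$ at the ends of $I$. Then $|y|\le\Phi$ on $I$.*

Otherwise, $|y|-\Phi$ has a positive interior maximum. At that point,

$$\partial^2|y|\ge\frac{y\cdot\ddot y}{|y|}\ge\sigma\Big(\alpha^2|y|-\frac{|F|}\sigma\Big)>\sigma\ddot\Phi\ge\ddot\Phi,$$

which is impossible at a maximum.

**Step 1: size of the evanescent part.** Let $U(x)$ be the sum of $e^{-\alpha|x-x_e|}$ over the two ends $x_e$ of $I$. In the window, $3U\le\Delta^2$.

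By (ii), $|h|\le3$ at the ends of $I$. The source in Eq. (S2) has modulus at most $1.01\sigma\Delta$. The lemma with $\Phi=1.01\Delta/\alpha^2+3U$ gives $|h|\le3.01$ on $I$ and $|h|\le1.04\Delta$ in the window.

The matrix multiplying $h$ in Eq. (S1) has norm at most $2.01\Delta$. Thus the $h$ term is at most $2.1\Delta^2$ in the window, and

$$|\dot J|\le7.1\Delta\ \text{ on }I,\qquad |\dot J|\le1.02\Delta\ \text{ in the window}.\tag{S3}$$

**Step 2: value of the evanescent part.** Fix a point $x_*$ of the window, and mark values there by a star. Put $\tilde h(x)=-\operatorname{Re}(e^{ix}\Gamma_*J_*)$. Since $\partial^2\tilde h=-\tilde h$ and $1+\sigma=1/\gamma$, the difference $y=h-\tilde h$ satisfies $\ddot y=\mathcal My+F$ with

$$F=\gamma^{-1}\operatorname{Re}\big[e^{ix}(\Gamma J-\Gamma_*J_*)\big]+\dot cv+(\mathcal M-\sigma)\tilde h.$$

Hence $|F|/\sigma\le L_0+L_1|x-x_*|$, where $L_0=\nu+1.01\Delta^2$ and $L_1=\mu/2+2\nu+7.1\Delta^2$. Apply the lemma with

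$$\Phi=\alpha^{-2}\Big[L_0+L_1|x-x_*|+\frac{L_1}{\alpha}e^{-\alpha|x-x_*|}\Big]+3.01U,$$

which is convex and $C^2$. Evaluation at $x_*$ shows that, throughout the window,

$$\big|h+\operatorname{Re}(e^{ix}\Gamma J)\big|\le\Omega:=0.52\mu+3.1\nu+9.4\Delta^2.\tag{S4}$$

**Step 3: the phase equation.** Put $\zeta=\mathbf e\cdot J$ and $P=q_\parallel+q_\perp\chi$. Let $\varphi=x+\arg\zeta$, chosen continuously. Then

$$\mathbf e\cdot v=|\zeta|\cos\varphi,\qquad \mathbf e\cdot Qv=|\zeta|\operatorname{Re}(Pe^{i\varphi}).$$

Condition (ii) and Eq. (S3) give

$$1+|\chi|^2\le s^2,\qquad |\dot\chi|\le\frac{|J||\dot J|}{|\zeta|^2}\le1.02s^2\Delta,\qquad |\dot\varphi-1|\le1.02s\Delta.$$

Taking the imaginary part of $\dot\zeta/\zeta$ in Eq. (S1) yields

$$\dot\varphi=1-\tfrac12\operatorname{Re}\big[\gamma P(1+e^{2i\varphi})\big]+\kappa\cos^2\varphi+\varrho,\qquad |\varrho|\le2.1s\Delta^2.\tag{S5}$$

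Moreover, $|\gamma P|\le s\Delta$ and $|\partial(\gamma P)|\le s\mu/2+1.02s^2\Delta^2$.

**Step 4: the phase at a node.** At a node, $|\zeta|\cos\varphi=-\mathbf e\cdot h$. Hence $\varphi=\pi/2+l\pi+\vartheta$, with $l$ an integer and $|\vartheta|\le1.05s\Delta$. It follows that

$$\varphi_+-\varphi_-=j\pi+\vartheta_+-\vartheta_-,\qquad |X-j\pi|\le1.09s\Delta X<0.11,\tag{S6}$$

where $j=l_+-l_-$. This $j$ is therefore the integer nearest to $X/\pi$.

Put $\Xi=\gamma(1-\gamma)P+2i\gamma c$, so that $|\Xi|\le s\Delta/2$. By Eq. (S4), the node condition gives $|\sin\vartheta-\operatorname{Im}(\Xi e^{i\vartheta})|\le s\Omega$. Consequently,

$$|\vartheta-\operatorname{Im}\Xi|\le s\Omega+0.53s^2\Delta^2.$$

Integrating $\dot\Xi$ between the two nodes gives

$$\frac{|\vartheta_+-\vartheta_-|}{X}\le\frac{s\mu}4+0.51s^2\Delta^2+\langle|\dot c|+2c^2\rangle+\frac{2s\Omega+1.06s^2\Delta^2}{X}.\tag{S7}$$

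**Step 5: averaging.** In $\int\gamma Pe^{2i\varphi}dx$, write $1=(1-\dot\varphi)+\dot\varphi$. The first part contributes at most $1.02s^2\Delta^2X$.

Integrate the second part by parts, using the primitive $(e^{2i\varphi}-e^{2i\varphi_-})/2i$. This primitive has modulus at most 1. It vanishes at $x_-$ and has modulus at most $2.1s\Delta$ at $x_+$. With $X\ge30$, we obtain

$$\tfrac12\big|\langle\gamma Pe^{2i\varphi}\rangle\big|\le\frac{s\mu}4+1.06s^2\Delta^2.\tag{S8}$$

Two functions with Lipschitz constants $N_1,N_2$ on an interval of length $X$ have covariance at most $N_1N_2X^2/12$ in modulus. This follows by writing the covariance as half the mean product of their increments between two independent points. Applied to $\gamma q_\perp$ and $\operatorname{Re}\chi$, it gives

$$\tfrac12\big|\langle\gamma q_\perp\operatorname{Re}\chi\rangle-t\langle\gamma q_\perp\rangle\big|\le0.022\,\mu s^2\Delta X^2\le\frac{s\mu X}{400}.\tag{S9}$$

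Equation (S6) also gives

$$\Big|\ln\frac{X}{j\pi}-\frac{X-j\pi}{X}\Big|\le0.6s^2\Delta^2.\tag{S10}$$

Now average Eq. (S5) over the window and insert Eqs. (S6)–(S10). The term $\kappa\cos^2\varphi$ and the term $\langle|\dot c|+2c^2\rangle$ together contribute at most $\nu$. The left side of Eq. (5) is therefore at most

$$\Big(\frac12+\frac X{400}\Big)s\mu+\nu+2.1s\Delta^2+2.17s^2\Delta^2+\frac{2s\Omega+1.06s^2\Delta^2}{30}.$$

Inserting $\Omega$ shows that this is at most $\mathcal E$. ∎

## 4. Appendix D

**Proof of Theorem 3.** Write $X_i=w_i\bar k_i$, where $\bar k_i$ is the mean over $z$ of $k_i$ in the $i$th window. Parametrize both windows and $W$ linearly by $[0,1]$. Corresponding points are then at most $d$ apart.

The function $\gamma$ is monotone in frequency, so $|\gamma-\gamma_0|\le\xi$ also holds between $f_1$ and $f_2$. Using $\partial\ln k/\partial\ln f=1-\gamma$, we find

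$$\Big|\ln\frac{X_1}{X_2}-\ln\frac{w_1}{w_2}-(1-\gamma_0)\ln\frac{f_1}{f_2}\Big|\le Kd+\xi\Big|\ln\frac{f_1}{f_2}\Big|.\tag{S11}$$

The unweighted mean of $q$ over either window differs from $\bar q$ by at most $Gd$. By the covariance bound of Step 5, the weight $k_i$ changes that mean by at most $GKw^2e^{Kw}/12\le GKw^2/4$. Hence

$$|\langle\gamma q\rangle_i-\gamma_0\bar q|\le\xi\delta+\frac G2\Big(d+\frac{Kw^2}4\Big).$$

Since $1+t_i^2\le s_i^2$, Theorem 2 now gives

$$\Big|\ln\frac{X_i}{j\pi}-\frac{\gamma_0}2(\bar q_\parallel+t_i\bar q_\perp)\Big|\le\mathcal E_i+s_i\Big(\frac{\xi\delta}2+\frac{Gd}4+\frac{GKw^2}{16}\Big).$$

Subtract the relations for $i=1$ and $i=2$. The terms $\ln(j\pi)$ and $\bar q_\parallel$ cancel, and Eq. (S11) yields Eq. (8). ∎

**Proof of the Corollary.** Each principal projection solves Eq. (2) with $Q=0$ and its own stiffness. Theorem 2 gives $|\ln(\bar k_i\ell_i/\pi)|\le\mathcal E_i$. Replacing the second window by the first changes $\ln\bar k_2$ by at most $Kd$.

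Pointwise, $k_1/k_2=(f_1/f_2)^{1/2}\varepsilon^{-1/2}$. By the mean value theorem, the ratio of the two means over the first window equals this expression at some point $z_0$. Taking logarithms and multiplying by two proves the claim. ∎

**Entries of Table 1.** At $T=0$, $Z\propto r^3$ and $k\propto r^{-1/2}$, up to factors $1+O(|q|^2)$. The tabulated bounds were chosen from

$$\eta\simeq\frac{3|r'|}{kr},\qquad \nu\simeq\frac{7|r''|}{4k^2r},\qquad \mu=\frac Gk,$$

and they satisfy condition (iii). With $\xi=0$, $X\le31.6$ and $\{s_1,s_2\}=\{1.2,3\}$,

$$\mathcal E_1+\mathcal E_2\le2.6\mu+2.89\nu+35.8\Delta^2,\qquad \mathcal E_0\le6.1\times10^{-6}.$$

Equations (8) and (9) multiply the sum of these bounds by $4\sqrt2/2.7\simeq2.095$. For a waist that is uniform on $I$, we have $\eta=\mu=\nu=\mathcal E_0=0$ and $\Delta=\delta/2$. An error $\sigma_z$ in the separation of the two nodes at each station changes $\ln(w_1/w_2)$ by at most $2\sigma_z/w$, to first order in $\sigma_z/w$. This gives the last row.
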